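\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\h}{\mathsf{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}^{\mathbf{d}}}
\newcommand{\df}{\mathbf{d}!}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for the big quantum cohomology\\ of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of X.~Hu on genus 0 Gromov-Witten invariants of complete intersections with primitive insertions.

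The reduction of the WDVV equation by the monodromy group follows from one identity, valid in even and odd dimensions. The double root that determines the invariants with four primitive insertions is found inside the ambient Frobenius algebra, without computing any ambient correlator of length 4.

Two more constants are needed to reconstruct the theory of a cubic hypersurface. We obtain one from an excess intersection and the other from the Abel-Jacobi map.
\end{abstract}

\tableofcontents

\section{Introduction}

The genus 0 Gromov-Witten invariants of a Fano complete intersection with ambient insertions are governed by the mirror theorem \cite{Giv96}. Primitive insertions are harder to reach. Beauville \cite{Bea95} and Collino-Jinzenji \cite{CJ99} treated 3-point invariants for certain multidegrees. Hu \cite{Hu15} used the full monodromy group to reduce the WDVV equation to two differential equations. From these he derived reconstruction theorems and a formula for the invariants with four primitive insertions.

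Later Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ23} found an algorithm in all genera, based on a nodal degeneration formula. For explicit genus 0 information, recent work such as \cite{GZZ26} still relies on \cite{Hu15}. Our aim is to prove the main theorems of \cite{Hu15} with very little computation. No result of that paper is assumed.

\subsection{Main results}

Let $X\subset\mathbb{P}^{n+r}$ be a smooth complete intersection of dimension $n\geq3$ and multidegree $\mathbf{d}=(d_1,\dots,d_r)$, with all $d_i\geq2$. We assume throughout that $X$ is \emph{non-exceptional}: it is neither a quadric nor an even dimensional intersection of two quadrics. Write
\[
H=H^*(X;\mathbb{C})=A\oplus V,\qquad m=\dim V,
\]
where $A$ is the ambient part and $V$ is the primitive part. They are orthogonal for the Poincar\'e pairing $(\cdot,\cdot)$. We write a point of $H$ as $t+x$, with $t\in A$ and $x\in V$, and put
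\[
\sfF=\sum_{k,e}\frac{\q^e}{k!}\langle t+x,\dots,t+x\rangle_{0,k,e},\qquad s=\frac12(x,x).
\]
For odd $n$ the coordinates of $x$ anticommute, and $s^k\neq0$ exactly when $k\leq m/2$. Subscripts on functions denote derivatives, and $\nabla$ is the gradient in $t$.

\begin{theorem}[{= \cite[Theorem 1.4]{Hu15}}]\label{thm-reduction}\quad
\begin{itemize}
\item[(i)] We have $\sfF=\sum_k\sfF^{(k)}(t)s^k/k!$, where $k\leq m/2$ if $n$ is odd.
\item[(ii)] For any series of this form, the WDVV equation is equivalent to the WDVV equation for $\sfF^{(0)}$ together with
\begin{align}
(\nabla\sfF_{\alpha\beta},\nabla\sfF_s)+2s\,\sfF_{s\alpha\beta}\sfF_{ss}&=\sfF_{s\alpha}\sfF_{s\beta}\qquad(\alpha,\beta\in A),\label{eq-I}\\
(\nabla\sfF_s,\nabla\sfF_s)+2s\,\sfF_{ss}^2&=0.\label{eq-II}
\end{align}
For odd $n$, both equations are read modulo $s^{m/2}$.
\end{itemize}
\end{theorem}

The original proof goes through nine types of index quadruples in even dimensions and ten in odd dimensions, and then eliminates the redundant equations. We replace this by Lemma \ref{lem-key}. It expresses the associator through the failure of $d\sfF_s$ to be multiplicative.

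In the remaining theorems $X$ is Fano, of index $\sfa=n+r+1-\sum d_i$. Then $1\leq\sfa\leq n-1$, and $\sfa=n-1$ exactly for $\mathbf{d}=(3)$ and $(2,2)$. By the dimension constraint, $F=\sfF|_{\q=1}$ is well defined and determines $\sfF$. To \emph{reconstruct} means to compute recursively from \eqref{eq-I}, \eqref{eq-II} and the standard axioms \eqref{eq-axioms} below.

\begin{theorem}[{= \cite[Theorems 1.6, 1.7 and Corollary 1.8]{Hu15}}]\label{thm-reconstruction}
The series $F^{(1)}$ can be reconstructed from $F^{(0)}$. For $k\geq2$, the series $F^{(k)}$ can be reconstructed from $F^{(0)}$ and the numbers $F^{(2)}(0),\dots,F^{(k)}(0)$. If $\gcd(n-2,\sfa)>1$, then $F$ can be reconstructed from $F^{(0)}$.
\end{theorem}

Let $\h_i$ be the $i$-th cup power of the hyperplane class $\h$, and set
\[
N=\prod d_i,\qquad \df=\prod d_i!,\qquad \dd=\prod d_i^{d_i},\qquad l=\frac{n-1}{\sfa}.
\]
Put $y=\h$ if $\sfa\geq2$, and $y=\h+\df$ if $\sfa=1$. The small quantum powers $y^0,\dots,y^n$ form a basis of $A$. Define matrices $M$ and $W$ by $\h_i=\sum_jM_i^jy^j$ and $y^i=\sum_jW_i^j\h_j$.

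\begin{theorem}[{= \cite[Theorems 1.9, 1.10 and 1.11]{Hu15}}]\label{thm-four}
We have
\[
F^{(2)}(0)=\begin{cases}
1,&\text{if }l=1,\\[2pt]
\displaystyle\frac1{\sfa N}\sum_{j=0}^n jM_j^1\big(\dd W_{n-\sfa}^j-W_n^j\big),&\text{if }l\in\mathbb{Z}_{\geq2},\\[2pt]
0,&\text{if }l\notin\mathbb{Z}.
\end{cases}
\]
Unless $X$ is a cubic, this number is the double root of a quadratic equation implied by \eqref{eq-I} and \eqref{eq-II}. For $l=2$ it equals $\frac12\prod d_i!(d_i-1)!$.
\end{theorem}

In \cite[\S\S6--7]{Hu15} the square appears after evaluating sums of correlators of length 4. Here it appears directly (Proposition \ref{prop-square}). The case $l=2$, which was a torus localization in \cite[Appendix E]{Hu15}, follows from one formal solution of the quantum differential equation.

\begin{theorem}[{= \cite[Theorems 1.12 and 1.14]{Hu15}}]\label{thm-cubic}
For the cubic threefold, $F^{(4)}(0)=0$. With this value and $F^{(2)}(0)=1$, the series $F$ can be reconstructed from $F^{(0)}$ for all cubic hypersurfaces and all odd dimensional intersections of two quadrics.
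\end{theorem}

Hu obtains the two constants for cubics from the cohomology ring of the variety of lines and from Zinger's reduced genus 1 invariants \cite[\S\S8--9]{Hu15}. We need neither, and we do not reprove his auxiliary results on them. We make no claim about his conjecture that double roots occur at all higher orders.

Section \ref{sec-recap} lists the classical inputs. Sections \ref{sec-reduction} and \ref{sec-reconstruction} prove Theorems \ref{thm-reduction} and \ref{thm-reconstruction}. Section \ref{sec-constants} proves Theorems \ref{thm-four} and \ref{thm-cubic}, apart from the two constants for cubics, which are computed in Section \ref{sec-cubic}.

\subsection{Notations and conventions}

\begin{enumerate}
\item For a function $\phi$, the symbols $\phi_\xi,\phi_{\xi\eta},\dots$ are its flat differentials evaluated on $\xi,\eta,\dots$. If $\xi$ and $\eta$ are vector fields, they are not themselves differentiated.
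\item For odd $n$, in Section \ref{sec-reduction} we adjoin anticommuting constants and use only even vectors, so that classes in $V$ carry odd coefficients. Then the pairing and the product are symmetric, and directional derivatives commute. This is the even rules principle \cite[\S1.7]{DM99}.
\item For odd $n$, the series $F^{(k)}$ is considered only for $k\leq m/2$.
\item Scalars are identified with multiples of the unit class $\one$.
\end{enumerate}

\section{Recap of monodromy and Gromov-Witten invariants}\label{sec-recap}

\subsection{The primitive cohomology}

The monodromy of the family of smooth complete intersections fixes $A$. By a theorem of Deligne, its Zariski closure in $\mathrm{GL}(V)$ is $\mathrm{O}(V)$ for even $n$ and $\mathrm{Sp}(V)$ for odd $n$ (\cite{Del73}, \cite[\S4.4]{Del80}; see also \cite{ABPZ23}). We also need the size of $V$.

\begin{lemma}\label{lem-rank}
We have $m\geq4$. For a cubic, $(-1)^nm=\big((-2)^{n+2}+2\big)/3$.
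\end{lemma}
\begin{proof}
Fix $\mathbf{d}$ and let $n$ vary. The Euler characteristic $n+1+(-1)^nm_n$ is the residue at $0$ of $N(1+h)^{n+r+1}h^{-n-1}\prod(1+d_ih)^{-1}dh$. The substitution $\tau=-h/(1+h)$ gives, with $e_i=d_i-1$,
\[
\sum_nm_n\tau^n=\frac1{(1+\tau)^2}\Big(\prod_i\frac{d_i}{1-e_i\tau}-1\Big)
=\sum_{\emptyset\neq I\subset\{1,\dots,r\}}(1+\tau)^{|I|-2}\prod_{i\in I}\frac{e_i}{1-e_i\tau}.
\]
A singleton contributes $(e_i^{n+2}+(-1)^ne_i)/d_i\geq0$ to $m_n$, and this is at least $10$ if $d_i,n\geq3$. Every larger $I$ contributes at least $n+1$.
\end{proof}

\subsection{The ambient quantum cohomology}

Let $X$ be Fano. Define $\delta\in\mathrm{End}(A)$ by $\delta\h_i=i\h_i$; its adjoint is $n-\delta$. Let $E=\sfa\h+(1-\delta)t$ be the Euler field on $A$, and put $\nu_k=1+(k-1)(n-2)$. The fundamental class, divisor and dimension axioms \cite{Man99} give, for $k\geq1$,
\begin{equation}\label{eq-axioms}
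F^{(1)}_{\one}=1,\qquad F^{(k+1)}_{\one}=0,\qquad F^{(k)}_E=\nu_kF^{(k)},\qquad F^{(k)}(0)=0\ \text{ unless }\sfa\mid\nu_k.
\end{equation}
Only curves of degree $\nu_k/\sfa$ contribute to $F^{(k)}(0)$.

By the grading, $y^i-\h_i$ is a combination of the $\h_{i-j\sfa}$ with $j\geq1$. The first correction is
\begin{equation}\label{eq-lines}
y^{\sfa}=\h_{\sfa}+\df.
\end{equation}
For $\sfa=1$ this is the definition of $y$. For $\sfa\geq2$ it says that the lines through a general point sweep out a cone of degree $\df$ (cf.\ \cite{Bea95}). Indeed, their directions are cut out in $\mathbb{P}^{n+r-1}$ by equations of degrees $1,\dots,d_i$ for each $i$.

\begin{theorem}[Givental {\cite[\S\S9--10]{Giv96}}]\label{thm-Givental}\quad
\begin{itemize}
\item[(i)] At $\q=1$ the small quantum algebra $A$ is $\mathbb{C}[y]/(y^{n+1}-\dd y^{n+1-\sfa})$.
\item[(ii)] Let $\vartheta=\q\frac{d}{d\q}$, and let $y_{\q}$ be small quantum multiplication by $\h$, or by $\h+\df\,\q$ if $\sfa=1$. Under $\psi=(v,\one)$, the system $\vartheta v=y_{\q}v$ on $A$ is equivalent to
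\[
\vartheta^{n+1}\psi=\q\,\Pi(\vartheta)\psi,\qquad \Pi(\vartheta)=N\prod_{i=1}^r\prod_{j=1}^{d_i-1}(d_i\vartheta+j).
\]
\end{itemize}
\end{theorem}

Part (ii) is used only for the closed formula when $l=2$.

\section{Reduction of the WDVV equation}\label{sec-reduction}

\begin{proof}[Proof of Theorem \ref{thm-reduction} (i)]
This step is the same as in \cite{Hu15}. By deformation invariance \cite{LT98}, $\sfF$ is fixed by the monodromy, hence by $\mathrm{O}(V)$ or $\mathrm{Sp}(V)$. The invariants of $\mathrm{O}(V)$ in $\mathrm{Sym}\,V^*$, and those of $\mathrm{Sp}(V)$ in $\bigwedge V^*$, are the polynomials in $s$ \cite[Chapter 5]{GW09}.
\end{proof}

\subsection{An identity for the associator}

Now let $\sfF$ be any series as in (i). In this section $\xi,\eta,\zeta\in H$, $\alpha,\beta\in A$ and $v,w,w'\in V$ are constant vectors. Define
\[
(\xi\star\eta,\zeta)=\sfF_{\xi\eta\zeta},\qquad C_\xi=\xi\star{},\qquad R(\xi,\eta)=[C_\xi,C_\eta].
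\]
Then $\partial_\xi C_\eta=\partial_\eta C_\xi$, and the WDVV equation is $R=0$.

Put $u=\sfF_s$, and let $\Theta=\nabla u+u_sx$ be its gradient on all of $H$. Define a function $Q$ and a self-adjoint operator $D$ by
\[
Q=(\Theta,\Theta),\qquad D\xi=\xi\star\Theta-u_\xi\Theta .
\]
Thus $(D\xi,\eta)=du(\xi\star\eta)-du(\xi)\,du(\eta)$. We write $\ell=(w,x)$ and $\ell'=(w',x)$.

\begin{lemma}\label{lem-key}
We have
\begin{align}
(D\xi,w)&=Q\,\ell_\xi+\tfrac12\ell\,Q_\xi,\label{eq-Dw}\\
R(\xi,\eta)w&=\partial_\eta(\ell D\xi)-\partial_\xi(\ell D\eta).\label{eq-key}
\end{align}
\end{lemma}
\begin{proof}
The function $\sfF_w=\ell u$ has gradient $Y=uw+\ell\Theta$. Hence
\[
\xi\star w=\partial_\xi Y=u_\xi w+\ell_\xi\Theta+\ell\,\partial_\xi\Theta .
\]
Pairing with $\Theta$ gives \eqref{eq-Dw}. Moreover,
\[
\xi\star Y=u\,\partial_\xi Y+\ell u_\xi\Theta+\ell D\xi=\partial_\xi\big(uY-\tfrac12u^2w\big)+\ell D\xi .
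\]
Apply $\partial_\eta$. The left side becomes $(\partial_\eta C_\xi)Y+\xi\star(\eta\star w)$. Antisymmetrizing in $\xi$ and $\eta$ gives \eqref{eq-key}.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm-reduction} (ii)]
Since $\alpha\star\beta=\nabla\sfF_{\alpha\beta}+u_{\alpha\beta}x$, the difference of the two sides of \eqref{eq-I} is $(D\alpha,\beta)$. The left side of \eqref{eq-II} is $Q$. For even $n$, only the zero series is killed by every $\ell$. For odd $n$, the series killed by every $\ell$ are those of top degree in $x$, that is, the multiples of $s^{m/2}$. So in both cases \eqref{eq-I} and \eqref{eq-II} say that
\begin{equation}\label{eq-uniform}
\ell\,(D\alpha,\beta)=0\quad\text{and}\quad\ell Q=0\qquad\text{for all }\ell,\alpha,\beta.
\end{equation}
If $\ell Q=0$ for all $\ell$, then differentiating $\ell\ell'Q=0$ gives $\ell\ell'Q_\xi=0$. By \eqref{eq-Dw} and self-adjointness, we conclude:
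\begin{equation}\label{eq-implication}
\ell Q=0\ \text{ for all }\ell\quad\Longrightarrow\quad \ell Dw'=0\ \text{ for all }\ell,w'.
\end{equation}

\emph{Suppose that $R=0$.} At $x=0$ the product preserves $A$ and is given there by $\sfF^{(0)}$. So $\sfF^{(0)}$ satisfies WDVV. By \eqref{eq-key}, the one-form $\xi\mapsto\ell(D\xi,w')$ is closed. Subtract the same form with $w$ and $w'$ exchanged. By \eqref{eq-Dw} we obtain the closed form
\[
\omega=Q\,(\ell\,d\ell'-\ell'\,d\ell).
\]
It vanishes on the radial field $x$, so Cartan's formula gives $(\partial_x+1)\,\omega(v)=0$. The operator $\partial_x$ multiplies each term by its degree in $x$. Hence $\omega(v)=0$.

Given $w$, we can choose $v,w'$ with $(w,v)=0\neq(w',v)$, because $m\geq2$. (For odd $n$, take three classes of $V$ with this property and multiply them by independent odd constants.) Then $\omega(v)=0$ gives $\ell Q=0$. Now \eqref{eq-key} and \eqref{eq-implication} give
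\[
\partial_v(\ell D\alpha)=\partial_\alpha(\ell Dv)=0\qquad\text{for all }v.
\]
So $\ell D\alpha$ equals its value at $x=0$, which is zero. This proves \eqref{eq-uniform}.

\emph{Conversely, suppose that \eqref{eq-uniform} holds and that $\sfF^{(0)}$ satisfies WDVV.} By \eqref{eq-implication} and self-adjointness, $\ell D=0$ for all $\ell$. So $R(\xi,\eta)w=0$ by \eqref{eq-key}. The symmetry $(R(\xi,\eta)w,\zeta)=(R(w,\zeta)\xi,\eta)$ then gives $R(w,\zeta)=0$. From $\partial_\xi C_\eta=\partial_\eta C_\xi$ we get
\[
\partial_wR(\alpha,\beta)=\partial_\alpha R(w,\beta)+\partial_\beta R(\alpha,w)=0 .
\]
Thus $R(\alpha,\beta)$ equals its value at $x=0$. That value kills $V$ by the above, and kills $A$ by the WDVV equation for $\sfF^{(0)}$. Hence $R=0$.
\end{proof}

\section{The ambient Frobenius algebra and reconstruction}\label{sec-reconstruction}

From now on $X$ is Fano, and $\star$ is the product on $A$ defined by $F^{(0)}$. Powers of elements of $A$ are taken for $\star$. Put
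\[
f=F^{(1)},\qquad\lambda=df,\qquad\theta=\nabla f .
\]
At $s=0$, equations \eqref{eq-I}--\eqref{eq-axioms} say that $\lambda=(\theta,\cdot)$ is a unital algebra homomorphism and that $\theta$ is isotropic:
\begin{equation}\label{eq-theta}
\alpha\star\theta=\lambda(\alpha)\theta,\qquad(\theta,\theta)=0,\qquad(\theta,\one)=1 .
\end{equation}
In particular $\theta$ is a nonzero element of square zero, so $(A,\star)$ is nowhere semisimple. This eigenvector and its value at the origin were found by Hu \cite[\S5]{Hu15}.

\begin{lemma}\label{lem-origin}
At $t=0$ we have $\lambda(y)=0$ and
\[
\theta=y\star p,\qquad\text{where }p=\frac1N\big(y^{n-1}-\dd y^{n-1-\sfa}\big).
\]
\end{lemma}
\begin{proof}
The nonzero roots of the polynomial in Theorem \ref{thm-Givental} (i) are simple. So a power of $y$ kills the nilpotent element $\theta$, and \eqref{eq-theta} gives $\lambda(y)=0$. Thus $\theta$ lies in the kernel of $y\star{}$, which is spanned by $y\star p$. Both vectors pair to $1$ with $\one$.
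\end{proof}

Let $\phi=F^{(k)}$ with $k\geq2$. Write $\sim$ for equality up to terms involving only $F^{(0)},\dots,F^{(k-1)}$. The coefficient of $s^{k-1}$ in \eqref{eq-I} gives
\begin{equation}\label{eq-linear}
\phi_{\alpha\star\beta}-\lambda(\alpha)\phi_\beta-\lambda(\beta)\phi_\alpha+2(k-1)f_{\alpha\beta}\,\phi\sim0 .
\end{equation}
The same coefficient in \eqref{eq-II} gives
\begin{equation}\label{eq-transport}
\phi_\theta=-\phi^2\quad(k=2),\qquad\qquad\phi_\theta\sim-2(k-1)F^{(2)}\phi\quad(k\geq3).
\end{equation}
For odd $n$ these equations hold for all $k\leq m/2$. This includes $k=2$, by Lemma \ref{lem-rank}.

\begin{proof}[Proof of Theorem \ref{thm-reconstruction}]
The element $E(0)=\sfa\h$ generates the small quantum algebra. So $\one,E,\dots,E^n$ is a frame over $\mathbb{C}[[t]]$. (It is the canonical frame of David and Hertling \cite{DH14}.) If the derivatives of a series along a frame are known polynomials in that series, then its Taylor coefficients follow, degree by degree, from its constant term.

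For $f$, multiplicativity of $\lambda$ and $\lambda(E)=f$ give $f_{E^i}=f^i$. The constant term $f(0)=\sfa\lambda(\h)$ is known from Lemma \ref{lem-origin}.

For $\phi=F^{(k)}$, use the frame of powers of $\epsilon=E-f$. Since $\lambda(\epsilon)=0$, equations \eqref{eq-axioms} and \eqref{eq-linear} give
\[
\phi_{\one}=0,\qquad\phi_\epsilon=\nu_k\phi,\qquad\phi_{\epsilon^{i+1}}\sim-2(k-1)f_{\epsilon,\epsilon^i}\,\phi\quad(i\geq1).
\]
So $\phi$ is determined by $\phi(0)$ and the lower $F^{(j)}$. Finally, a common divisor of $n-2$ and $\sfa$ is prime to $\nu_k$. If it exceeds $1$, then all $F^{(k)}(0)$ with $k\geq1$ vanish by \eqref{eq-axioms}.
\end{proof}

\section{The constant terms}\label{sec-constants}

\subsection{A quadratic equation for \texorpdfstring{$F^{(2)}(0)$}{F(2)(0)}}

Let $S\alpha=\partial_\alpha\theta$, so that $(S\alpha,\beta)=f_{\alpha\beta}$. Differentiating $(\theta,\theta)=0$ once and twice gives
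\begin{equation}\label{eq-S1}
\lambda(S\alpha)=0,\qquad f_{\alpha\beta\theta}=-(S\alpha,S\beta).
\end{equation}
Differentiating $\alpha\star\theta=\lambda(\alpha)\theta$ along $\beta$ and antisymmetrizing gives
\begin{equation}\label{eq-S2}
(\alpha-\lambda(\alpha))\star S\beta=(\beta-\lambda(\beta))\star S\alpha .
\end{equation}
Differentiating $f_{\one}=1$ and $f_E=f$ gives $S\one=0$ and $SE=(n-\delta)\theta$.

For the rest of this section everything is evaluated at $t=0$, where $\epsilon=\sfa y$. Thus
\begin{equation}\label{eq-S3}
\sfa\,Sy=(n-\delta)\theta,\qquad\sfa\,F^{(k)}_y=\nu_kF^{(k)}\quad(k\geq2).
\end{equation}
The kernel of $\lambda$ is the ideal generated by $y$. So by \eqref{eq-S1} we may write $Sy=y\star b$. Put
\[
z=F^{(2)}(0),\qquad\kappa=(Sy,p)=\lambda(b),\qquad\rho=(Sy,b).
\]

\begin{proposition}\label{prop-square}
We have $(z-\kappa)^2=\lambda(p)\,(\rho-lz)$.
\end{proposition}
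\begin{proof}
For $k=2$ the exact right side of \eqref{eq-linear} is $-f_{\alpha\beta\theta}$. Take $\alpha=y$ and $\beta=p$, so that $\alpha\star\beta=\theta$. By \eqref{eq-transport}, \eqref{eq-S1} and \eqref{eq-S3},
\[
-z^2-\lambda(p)\,lz+2\kappa z=(Sy,Sp).
\]
By \eqref{eq-S2} and the multiplicativity of $\lambda$,
\[
(Sy,Sp)=(b,y\star Sp)=\big(b,(p-\lambda(p))\star y\star b\big)=\lambda(b\star b)-\lambda(p)\rho=\kappa^2-\lambda(p)\rho .\qedhere
\]
\end{proof}

\subsection{The value of \texorpdfstring{$F^{(2)}(0)$}{F(2)(0)}}

\begin{proof}[Proof of Theorem \ref{thm-four}]
By \eqref{eq-lines} we have $(\theta,\h_{\sfa})=-\df$. Hence
\begin{equation}\label{eq-leading}
\theta=\frac1N\big(\h_n-\df\,\h_{n-\sfa}\big)+\cdots,\qquad Sy=-\frac{\df}{N}\,\h_{n-\sfa}+\cdots,
\end{equation}
where the dots are combinations of the $\h_{n-j\sfa}$ with $j\geq2$.

\smallskip
\emph{The case $l>1$.} Here $y$ divides $p$, so $\lambda(p)=0$. Proposition \ref{prop-square} becomes $(z-\kappa)^2=0$, and \eqref{eq-S3} gives
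\[
z=\kappa=-\frac1{\sfa}(\delta\theta,p).
\]
We have $(\one,p)=0$ for degree reasons, and $(y^i,p)=\lambda(y^{i-1})$ for $i\geq1$. So pairing with $p$ extracts the coefficient of $y^1$, and $(\h_j,p)=M_j^1$. Substituting $\theta=\frac1N\sum_j(W_n^j-\dd W_{n-\sfa}^j)\h_j$ gives the stated sum. If $l\notin\mathbb{Z}$, then $z=0$ by \eqref{eq-axioms}.

\smallskip
\emph{The case $l=1$.} Now $y=\h$, and the dots in \eqref{eq-leading} vanish. So we can take $b=-\df/N$, which gives
\begin{equation}\label{eq-index}
\kappa=-\df/N,\qquad\rho=0,\qquad\lambda(p)=-\dd/N .
\end{equation}
For $\mathbf{d}=(2,2)$ the equation is $(z+1)^2=4z$, with the double root $z=1$. For $\mathbf{d}=(3)$ it is $(z+2)^2=9z$, with roots $1$ and $4$. Proposition \ref{prop-lines} below shows that $z=1$.

\smallskip
\emph{The closed formula for $l=2$.} Here $n=2\sfa+1$. By \eqref{eq-leading} we can take $b=-(\df/N)\h_{\sfa}$ plus terms of lower degree, so $\rho=(\df)^2/N$. It remains to show that $\rho=l\kappa$.

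All roots of $\Pi$ lie in $(-1,0)$, and $-1/d_1$ is one of them. So the scalar equation in Theorem \ref{thm-Givental} (ii) has a nonzero solution in $\q^{-1/d_1}\mathbb{C}[[\q^{-1}]]$, found term by term. Let $v$ be the corresponding vector solution, and expand
\[
\q^{\delta/\sfa}v=\sum_{j\geq0}v_j\,\q^{(c-j)/\sfa},\qquad v_j\in A,\quad v_0\neq0,\quad c\in\mathbb{Q}.
\]
By the grading, $y_{\q}=\q^{(1-\delta)/\sfa}(y\star{})\,\q^{\delta/\sfa}$. The system therefore reads
\[
y\star v_0=0,\qquad\sfa\,y\star v_{j+1}=(c-j-\delta)v_j .
\]
Normalize $v_0=\theta$. By \eqref{eq-S3}, $v_1\equiv b+\frac{c-n}{\sfa}p$ modulo $\mathbb{C}\theta$. Pair the equation for $j=1$ with $\theta$ and use $\lambda(p)=0$:
\[
0=(c-1)\lambda(v_1)-\sfa(v_1,Sy)=(c-1)\kappa-\sfa\rho-(c-n)\kappa=\sfa(l\kappa-\rho).\qedhere
\]
\end{proof}

\subsection{Reconstruction in Fano index \texorpdfstring{$n-1$}{n-1}}

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
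Let $k\geq3$, and again take $\alpha=y$ and $\beta=p$ in \eqref{eq-linear}. By \eqref{eq-transport} and \eqref{eq-S3},
\[
\Big(2(k-1)(\kappa-z)-\lambda(p)\frac{\nu_k}{n-1}\Big)F^{(k)}(0)\sim0 .
\]
With $z=1$ and \eqref{eq-index}, the coefficient is
\[
\frac{4(2-k)}{n-1}\quad\text{for }\mathbf{d}=(2,2),\qquad\qquad\frac{3\big((k-1)(n-4)+3\big)}{n-1}\quad\text{for }\mathbf{d}=(3).
\]
It vanishes only for the cubic threefold with $k=4$. In that case $F^{(4)}(0)=0$ by Proposition \ref{prop-conics} below. Theorem \ref{thm-reconstruction} and induction on $k$ finish the proof.
\end{proof}

\section{Lines and conics on cubic hypersurfaces}\label{sec-cubic}

Let $X$ be a cubic. For $e>0$, let $\pi$ be the universal curve over $\Mbar_{0,0}(X,e)$, and put $\Psi=\pi_*\ev^*$. We use the standard formula
\begin{equation}\label{eq-Psi}
\langle\gamma_1,\dots,\gamma_k\rangle_{0,k,e}=\int_{[\Mbar_{0,0}(X,e)]^{\mathrm{vir}}}\Psi(\gamma_1)\cdots\Psi(\gamma_k).
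\end{equation}
It holds because virtual classes pull back under forgetful maps, and the map from $\Mbar_{0,k}(X,e)$ to the $k$-th fibre power of the universal curve is birational on each fibre.

The variety of lines $\Omega=\Mbar_{0,0}(X,1)$ is smooth of the expected dimension $2n-4$ \cite{AK77}.

\subsection{Four primitive insertions}

As in \cite{Hu15} and \cite{ABPZ23}, we contract two insertions with the diagonal. We evaluate the contraction by excess intersection. Compare Voisin's quadratic relation for the incidence correspondence of lines on a cubic fourfold \cite{Voi08}.

\begin{proposition}\label{prop-lines}
For every cubic of dimension $n\geq3$, we have $z=F^{(2)}(0)=1$.
\end{proposition}
\begin{proof}
Let $\pi:P=\mathbb{P}(\mathcal{U})\to\Omega$ be the universal line. Put $h=\ev^*\h$, $\sigma=c_1(\mathcal{U}^*)$ and $c_2=c_2(\mathcal{U}^*)$. Then $c_2=h(\sigma-h)$ on $P$, so
\begin{equation}\label{eq-push}
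\pi_*1=0,\qquad\pi_*h^i\equiv\sigma^{i-1}\pmod{c_2}\quad(i\geq1).
\end{equation}
Choose $\gamma,\gamma'\in V$ with $(\gamma,\gamma')=1$, and define $L(\omega)=\int_\Omega\Psi(\gamma)\Psi(\gamma')\,\omega$. Since $\h\cup\gamma=0$, we have $c_2\Psi(\gamma)=0$. So $L$ kills the multiples of $c_2$. By \eqref{eq-Psi} and \eqref{eq-lines},
\[
L(\sigma^{n-2})=\langle\gamma,\gamma',\h_{n-1}\rangle_{0,3,1}=\lambda(\h_{n-1})=-6 .
\]
Let $[\Delta]=\sum_i\gamma_i\otimes\gamma^i$ be the class of the diagonal of $X$. Put $\mu_n=((-2)^{n+2}+2)/3$, so that a cubic $n$-fold has Euler characteristic $n+1+\mu_n$. We compute
\[
T=\sum_i\langle\gamma,\gamma',\gamma_i,\gamma^i\rangle_{0,4,1}
\]
in two ways.

First, the ambient part $\frac13\sum_{i=0}^n\h_i\otimes\h_{n-i}$ of $[\Delta]$ contributes $-2(n-1)$, by \eqref{eq-push}. An invariant with four primitive insertions is the fourth derivative of $zs^2/2$. It is $z$ times the signed sum over the three ways of pairing the insertions. After contraction, one pairing gives $(-1)^nm=\mu_n$, and the other two give $1$ each. So
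\[
T=-2(n-1)+(\mu_n+2)z .
\]

Second, $P$ embeds in $\Omega\times X$. So the scheme-theoretic preimage of $\Delta$ under $P\times_\Omega P\to X\times X$ is the diagonal $P$, a smooth divisor with normal bundle $T_\pi$. The excess intersection formula \cite[Theorem 6.3]{Ful98} gives
\[
T=L\big(\pi_*c_{n-1}(\ev^*T_X/T_\pi)\big),\qquad c(\ev^*T_X/T_\pi)=\frac{(1+h)^{n+2}}{(1+3h)(1+2h-\sigma)} .
\]
Let $\varphi(h,\sigma)$ be the part of degree $n-1$ of this series. By \eqref{eq-push},
\[
\pi_*\varphi\equiv\big(\varphi(1,1)-\varphi(0,1)\big)\sigma^{n-2}\pmod{c_2}.
\]
At $h=0$ the series is $1/(1-\sigma)$, so $\varphi(0,1)=1$. At $\sigma=h$ it is the total Chern class of a cubic of dimension $n-1$, so $3\varphi(1,1)=n+\mu_{n-1}$. Hence
\[
T=6-2n-2\mu_{n-1}.
\]
Comparing the two values gives $(\mu_n+2)z=4-2\mu_{n-1}=\mu_n+2$. Since $\mu_n\neq-2$, we get $z=1$.
\end{proof}

\subsection{Eight primitive insertions on the cubic threefold}

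The residuation of conics to lines used below is classical; see \cite[\S3.2]{HRS02}.

\begin{proposition}\label{prop-conics}
For the cubic threefold, $F^{(4)}(0)=0$.
\end{proposition}
\begin{proof}
Here $m=10$, so $s^4\neq0$, and the relevant degree is $\nu_4/\sfa=2$. We must show that \eqref{eq-Psi} vanishes for $e=2$ and $\gamma_1,\dots,\gamma_8\in H^3(X)$.

After taking finite covers and resolutions, the virtual class is a rational combination of pushforwards of smooth projective fourfolds $Z\to\Mbar_{0,0}(X,2)$. Each $Z$ carries a family of 1-cycles on $X$. It therefore has a holomorphic Abel-Jacobi map $\Phi:Z\to J$ to the intermediate Jacobian. Under $H^1(J)\cong H^3(X)$, the class $\Psi(\gamma)$ pulls back to $\Phi^*\gamma$ on $Z$ \cite[Chapter 12]{Voi02}.

The cycle of a stable map of degree 2 is either twice a line or a reduced plane conic. Since $X$ contains no plane, such a conic is a plane section minus a line. All plane sections are rationally equivalent. So $\Phi(Z)$ lies in the union of two images of the surface $\Omega$, and has dimension at most 2. Hence $\Phi^*$ vanishes on $H^8(J)$, and $\int_Z\Phi^*\gamma_1\cdots\Phi^*\gamma_8=0$.
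\end{proof}

\end{document}
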